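\documentclass{article}
\usepackage{amsmath,amssymb}

\title{A Short Proof of Kichenassamy's\\ Divergence Theorem for Breathers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}

\begin{document}

\maketitle
\tableofcontents

\section{Introduction.}

\subsection{Generalities.}

We consider the equation
\begin{equation}\label{wave}
 u_{tt}-u_{xx}+g(u)=0,\qquad g(u)=u+\sum_{m\ge2}g_mu^m,
\end{equation}
where $g$ is entire with real coefficients. Its \emph{breathers} are the solutions that are periodic in $t$, tend to zero as $|x|\to\infty$, and satisfy $u_t\not\equiv0$. In the variables $\xi=\varepsilon x$ and $\tau=\omega t$, with $\omega=\sqrt{1-\varepsilon^2}$, the equation becomes
\begin{equation}\label{scaled}
 Lu+N(u)=0,\qquad
 L=(1-\varepsilon^2)\partial_\tau^2-\varepsilon^2\partial_\xi^2+1,\qquad
 N(u)=g(u)-u .
\end{equation}
For complex $\varepsilon\ne0$, breathers are understood in this form, with $\xi,\tau$ real and period $2\pi$ in $\tau$.

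The classical example \cite{Lamb}, for $g=\sin$ and $0<\varepsilon<1$, is\footnote{To check it, write $u_{SG}=4\arctan W$ with $W=f(x)\cos\omega t$. The equation reads $(1+W^2)(W_{tt}-W_{xx}+W)=2W(W_t^2-W_x^2+W^2)$. Since $f'^2=\varepsilon^2f^2-\omega^2f^4$, both sides equal $2\omega^2f^2W(1+W^2)$.}
\begin{equation}\label{SG}
 u_{SG}=4\arctan\Bigl(\frac{\varepsilon}{\omega}\,\frac{\cos\tau}{\cosh\xi}\Bigr).
\end{equation}
Kichenassamy \cite{K} showed that whenever $\frac56g_2^2>\frac34g_3$, equation (\ref{scaled}) has a nonzero formal solution
\begin{equation}\label{first}
 \sum_{k\ge1}\varepsilon^k\sum_{l=1}^{k}\sum_{q=0}^{l}
 a_{kql}\,\frac{\cos q\tau}{\cosh^l\xi}.
\end{equation}
The main result of his paper, Theorem 3 there, says that this series can converge to breathers on a disc $|\varepsilon|<1/\sqrt2+\delta$ only if $g$ is a rescaled sine or hyperbolic sine, or is linear. Our aim is a simpler proof of that theorem. Related work is discussed in the Appendix.

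\subsection{Results.}

Theorem 1, stated and proved in Section 2, attaches to every other $g$ one explicit number $\varepsilon_n$, with $0<|\varepsilon_n|\le1/\sqrt2$. It shows that any formal solution in powers of $e^{-\xi}$ with coefficients holomorphic near $\varepsilon_n$ \emph{vanishes identically} at $\varepsilon_n$. Theorem 2, in Section 3, is Kichenassamy's theorem, which follows at once.

The only earlier proof we know is the original one. It has four stages:
\begin{enumerate}
\item A second formal solution, in powers of $e^{-\xi}$, is constructed for every $g$, and its coefficients are shown to be rational in $\varepsilon$.
\item The leading coefficient $a(\varepsilon)$ of the given solution is shown to have no zero for $\varepsilon\ne0$. This uses decay at both ends of the line and an induction over all derivatives in $\varepsilon$.
\item The given solution is translated by $\log a(\varepsilon)$ and identified with the second formal solution.
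\item The $g_m$ are determined one after another by excluding poles.
\end{enumerate}

We leave the given solution as it is, and fit the sine-Gordon breather to it. The fitted breather depends polynomially on $a$, so we never divide by $a$ or invert $L$, and stages 1 and 3 disappear. Stage 4 becomes one identity at one value of $\varepsilon$. Stage 2 is replaced by the observation that the eigenvalues of $L$ have simple zeros while $N$ is at least quadratic.

The expansion in $e^{-\xi}$, the use of the harmonics $0$ and $3$, and the idea of comparing with (\ref{SG}) are all due to Kichenassamy. None of the results of \cite{K} is assumed.

\section{Vanishing at a Resonance.}

\subsection{Statement of the result.}

Choose $\alpha\in\mathbb C$ with $\alpha^2=-6g_3$, and let $G(u)=\sin(\alpha u)/\alpha$, with $G(u)=u$ if $\alpha=0$. Then $g$ and $G$ have the same linear and cubic coefficients. If $g\ne G$, we therefore have
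\[
 g(u)-G(u)=\gamma u^n+O(u^{n+1}),\qquad \gamma\ne0,
\]
where $n\ge2$ and $n\ne3$. Put
\begin{equation}\label{en}
 \varepsilon_n=\frac1n\quad(n\text{ even}),\qquad
 \varepsilon_n=i\sqrt{\frac{8}{n^2-9}}\quad(n\text{ odd}).
\end{equation}
In both cases $0<|\varepsilon_n|\le1/\sqrt2$.

Let $z=e^{-\xi}$, so that $\partial_\xi=-z\partial_z$. We work with formal series
\begin{equation}\label{second}
 u=\sum_{l\ge1}z^l\sum_{q=0}^{l}u_{lq}(\varepsilon)\cos q\tau .
\end{equation}
Sums and products of such series are of the same form. The symbol $O(z^l)$ denotes a series divisible by $z^l$.

\begin{theorem}
Assume $g\ne G$. Let $u$ be a formal solution of (\ref{scaled}) of the form (\ref{second}), with coefficients holomorphic in a disc $D\not\ni0$ centered at $\varepsilon_n$. Then $u_{lq}(\varepsilon_n)=0$ for all $l$ and $q$.
\end{theorem}

\emph{Remarks:}
\begin{enumerate}
\item No convergence in $z$ is required, and $D$ may be arbitrarily small.
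\item For the $\varphi^4$ model $g=u+\frac32u^2+\frac12u^3$, we have $n=2$ and $\varepsilon_n=1/2$. For $g=u-u^3$, we have $n=5$ and $\varepsilon_n=i/\sqrt2$.
\end{enumerate}

\subsection{Proof of Theorem 1.}

The operator $L$ multiplies $z^l\cos q\tau$ by
\[
 h_{lq}(\varepsilon)=(1-q^2)-(l^2-q^2)\,\varepsilon^2 .
\]
Unless $l=q=1$, this is a nonzero polynomial of the form $A-B\varepsilon^2$, so \emph{its zeros in $D$ are simple}. By (\ref{en}),
\begin{equation}\label{res}
 h_{nq}(\varepsilon_n)=0\quad\text{for $q=0$ if $n$ is even, and for $q=3$ if $n$ is odd.}
\end{equation}

\medskip
\emph{Step 1: Fitting the sine-Gordon breather.}

The terms of order $z$ in (\ref{scaled}) give $h_{10}u_{10}=0$. Hence $u=az\cos\tau+O(z^2)$, where $a=u_{11}$. Define
\[
 v=\frac4\alpha\arctan\Bigl(\frac\alpha4\cdot\frac{az\cos\tau}{1+\beta a^2z^2}\Bigr),
 \qquad \beta=\frac{\alpha^2(1-\varepsilon^2)}{64\,\varepsilon^2}.
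\]
This is a series of the form (\ref{second}) with the same first term as $u$. Its coefficients are polynomials in $\alpha^2$, $a$ and $\varepsilon^{-2}$, so they are holomorphic in $D$ and are also defined for $\alpha=0$.

For $\alpha,a>0$ and $0<\varepsilon<1$, the function $\alpha v$ is (\ref{SG}) with $\xi$ replaced by $\xi-\log(\alpha a\omega/8\varepsilon)$. Therefore
\begin{equation}\label{veq}
 Lv+N_0(v)=0,\qquad N_0(v)=G(v)-v .
\end{equation}
At each order in $z$ this is a polynomial identity in $\alpha$, $a$ and $\varepsilon^{\pm1}$. It thus holds for all complex $\alpha$, $a$ and $\varepsilon\ne0$.

\medskip
\emph{Step 2: The leading coefficient vanishes at $\varepsilon_n$.}

Let $w=u-v=O(z^2)$, and subtract (\ref{veq}) from (\ref{scaled}). Since $N-N_0=g-G$ and $N_0(u)-N_0(v)=O(z)\,w$, we get
\begin{equation}\label{weq}
 Lw=-\gamma a^nz^n\cos^n\tau+O(z^{n+1})+O(z)\,w .
\end{equation}
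If $w=O(z^l)$ with $2\le l<n$, the right-hand side is $O(z^{l+1})$. Then $h_{lq}w_{lq}\equiv0$ for all $q$, so $w=O(z^{l+1})$. It follows that $w=O(z^n)$.

Take $q$ as in (\ref{res}). The coefficient $c$ of $\cos q\tau$ in $\cos^n\tau$ is positive, because $q\le n$ and $q\equiv n\pmod 2$. The terms in $z^n\cos q\tau$ of (\ref{weq}) read
\[
 h_{nq}\,w_{nq}=-\gamma\,c\,a^n .
\]
The left-hand side vanishes at $\varepsilon_n$. Hence $a(\varepsilon_n)=0$.

\medskip
\emph{Step 3: So do all the other coefficients.}

Let $l\ge2$, and assume that every $u_{jp}$ with $j<l$ vanishes at $\varepsilon_n$. By Step 2, this is true for $l=2$. Equation (\ref{scaled}) expresses $h_{lq}u_{lq}$ as a linear combination of products of at least two of these $u_{jp}$. Thus $h_{lq}u_{lq}$ vanishes to second order at $\varepsilon_n$. As $h_{lq}$ has at most a simple zero there, $u_{lq}(\varepsilon_n)=0$. The theorem follows by induction. \hfill$\square$

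\section{Divergence of the Series in $\varepsilon$.}

\subsection{Statement of the result.}

We say that (\ref{first}) \emph{defines a breather} for a given $\varepsilon$ if its sum, continued analytically from large $\xi$, is a breather. The value $\varepsilon=0$ is excluded, since every term vanishes there.

\begin{theorem}[Kichenassamy]
Let $\delta,\varrho>0$. Suppose that a formal solution (\ref{first}) of (\ref{scaled}) converges absolutely for
\[
 |\varepsilon|<\frac1{\sqrt2}+\delta,\qquad |e^{-\xi}|<\varrho,\qquad |\cos\tau|<1+\varrho,
\]
and defines a breather for each of these $\varepsilon\ne0$. Then $g(u)$ is $\sin(\kappa u)/\kappa$ or $\sinh(\kappa u)/\kappa$ for some $\kappa>0$, or $g(u)=u$.
\end{theorem}

\emph{Remarks:}
\begin{enumerate}
\item Absolute convergence enters only through the holomorphy of the sum, as it does in \cite{K}.
\item The breather hypothesis belongs to the theorem as stated in \cite[\S4.1]{K}, although the summary in the introduction of that paper omits it. We use only that the sum is not identically zero at the single value $\varepsilon_n$.
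\end{enumerate}

\subsection{Proof of Theorem 2.}

We have $1/\cosh\xi=2z/(1+z^2)$. By absolute convergence, the sum $u$ is holomorphic for $|\varepsilon|<1/\sqrt2+\delta$, small $z$, and $\tau$ near the real axis. It solves (\ref{scaled}) because its Taylor series in $\varepsilon$ does. Since $l\ge1$ and $q\le l$ in (\ref{first}), its expansion in powers of $z$ has the form (\ref{second}).

Suppose $g\ne G$. As $|\varepsilon_n|\le1/\sqrt2$, Theorem 1 applies. It gives $u\equiv0$ at $\varepsilon=\varepsilon_n$, and zero is not a breather. Hence $g=G$. The three cases of the conclusion correspond to $g_3<0$, $g_3>0$ and $g_3=0$. \hfill$\square$

\subsection{Further remarks.}

The proof is complete. The first comment below concerns Step 3. The other two show that Theorem 2 survives looser readings of ``defines a breather''.

\medskip
(a) In \cite{K}, the implication from $a(\varepsilon_0)=0$ to $u(\cdot,\cdot,\varepsilon_0)\equiv0$ is drawn from the recursion for the coefficients. That recursion divides by $h_{lq}(\varepsilon_0)$, so the resonant values need an argument, which Step 3 supplies. The dependence on $\varepsilon$ is essential. For $g=\sin$ and the fixed value $\varepsilon=1/2$, the kink $4\arctan z^2$ is a nonzero solution with $a=0$.

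\medskip
(b) One may ask only that the sum agree, for large $\xi$, with a breather $U$ of class $C^2$. At $\varepsilon_n$, Theorem 1 then makes $U$ vanish for large $\xi$, and this forces $U\equiv0$. Indeed, $|g(U)|\le C|U|$ locally. For real $\varepsilon_n$, the equation is hyperbolic and we apply the energy inequality with $\xi$ as time. For imaginary $\varepsilon_n$, a rescaling gives $|\Delta U|\le C'|U|$, and a solution of this inequality on a connected open set vanishes if it vanishes on an open subset \cite{Carleman}.

\medskip
(c) One may also allow a nonzero family of breathers to pass through the zero solution. Assume then, as the proof in \cite{K} does, that the family is defined for all real $\xi$ and is holomorphic in $\varepsilon$, with $\varepsilon$-derivatives decaying as $|\xi|\to\infty$. Kichenassamy's observation shows that such a passage cannot occur at $\varepsilon_0\ne0$. The first nonzero Taylor coefficient at $\varepsilon_0$ would solve $Lw=0$. Each of its harmonics would solve $y''=\mathrm{const}\cdot y$ and decay at both ends, and so would be zero.

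\section{Appendix: Bibliographical Remarks.}

We group by method the works closest to the theorem above.

\medskip
1) \emph{Formal series.} The first terms of (\ref{first}) for the $\varphi^4$ model appear in \cite{DHN}. The series to all orders, the expansion in $e^{-\xi}$, and Theorem 2 are due to Kichenassamy \cite{K}, whose appendix surveys the older literature.

\medskip
2) \emph{Perturbation of the sine-Gordon equation.} Birnir, McKean and Weinstein \cite{BMW} and Denzler \cite{D1,D2} study the persistence of the family (\ref{SG}) under analytic perturbations of the sine, and show that essentially only rescalings preserve it. Theorem 2 assumes no closeness to the sine, but it uses complex values of $\varepsilon$.

\medskip
3) \emph{Exponentially small obstructions.} Segur and Kruskal \cite{SK} argued formally that small breathers are destroyed by terms beyond all orders in $\varepsilon$. Gomide, Guardia, Seara and Zeng \cite{GGSZ} proved this for small single-bump breathers and generic odd analytic $g$. Their results concern small real $\varepsilon$. Theorem 2 does not decide whether (\ref{first}) converges in some small disc.

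\medskip
4) \emph{Separated solutions.} Mandel \cite{Mandel} proved that, up to translation and scaling, (\ref{SG}) is the only breather of the form $F(p(x)\sin\omega t)$ for a nonlinear equation. An unpublished result of McKean in the same direction is reported in \cite{K}.

\medskip
5) \emph{Absence of particle production.} In two-dimensional field theory, the vanishing of tree-level production amplitudes also fixes the higher Taylor coefficients of a potential in terms of the lowest ones; see \cite{Dorey}. The resonance condition of Step 2 is analogous.

\end{document}
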